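\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\heading}[1]{\begin{center}{\large\bf #1}\end{center}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Centralizers and Isochronous Centers\\ of Polynomial Newton Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{{\bf Abstract.}
We find all polynomial Newton systems $\ddot x=q(x,\dot x)$ that commute with a transversal polynomial field, with no assumption on the degree or on the singular points. In particular, we settle the Li\'enard case. We determine the centralizers of the nonlinear systems in the list. We also answer two questions of Volokitin and Ivanov: there are isochronous Newton systems of degree four in the velocity, and there are none of degree two.}
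\end{center}

\vspace{.5cm}

A center of a planar field that commutes with a transversal field is isochronous \cite{Vil,Sab97}. When the first field is polynomial, it is natural to ask whether the second can be polynomial too. We answer this question for the Newton systems
\begin{equation}\label{newton}
\dot x=y,\qquad \dot y=q(x,y)=q_0(x)+q_1(x)y+\dots+q_n(x)y^n .
\end{equation}

Volokitin and Ivanov \cite{VI} studied such systems under the assumption that the linear part at the origin is the harmonic oscillator. They showed that there is no transversal commuting polynomial field for $n=2$ or $n\ge4$, and they listed the systems that have one for $n=3$. They left the Li\'enard case $n=1$ open. They also asked whether isochronous centers exist at all for $n\ge4$ and for $n=2$ (Problems 3 and 4 of \cite{VI}).

Nagloo, Ovchinnikov and Thompson \cite{NOT} settled the case $n=0$ with no assumption on singular points. For $n=1$, the closest results we know concern centers. Amel'kin \cite{Am} states that the isochronous polynomial Li\'enard centers are those found by Sabatini \cite{Sab99}, and Algaba and Reyes \cite{AR} describe the uniformly isochronous centers with a polynomial commutator. Our proofs do not use \cite{NOT,Am,AR}.

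Below we treat every $n$ and drop the assumption on the linear part. The last two sections solve the two isochronicity problems.

\heading{The Full List of Commuting Systems}

Until the last two sections, coefficients may be real or complex. Let $D=y\partial_x+q\partial_y$, and write $X\wedge Y$ for the determinant of two fields. We call a field $E$ {\it transversal} to $D$ if $V=D\wedge E$ is not identically zero. The {\it centralizer} of $D$ is the space of polynomial fields commuting with $D$.

\begin{theorem}\label{main}
A polynomial system \eqref{newton} commutes with a transversal polynomial field if and only if $q$ has one of the following forms.

{\rm(A)} $q$ does not depend on $x$.

{\rm(B)} After a translation of $x$,
$$
q=-\bigl(a+(m+2)cx^m\bigr)y-bx-acx^{m+1}-c^2x^{2m+1},
$$
where $m\ge1$ is an integer and $a,b,c$ are constants.

{\rm(C)} There are polynomials $p(x)\not\equiv0$, $w(x)$, and $\Phi(v)\not\equiv0$ with $\deg\Phi\le3$, such that
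\begin{equation}\label{abel}
q=\frac{p'}{p}\,y^2+\frac{w'}{p}\,y^3+\frac{y^3}{p^2}\,\Phi\Bigl(w+\frac py\Bigr).
\end{equation}
\end{theorem}

The triples $p,w,\Phi$ for which \eqref{abel} is a polynomial are described in Theorem~\ref{residues}.

\begin{theorem}\label{dim}
Let $q$ be a nonlinear polynomial from this list. The centralizer has dimension four if $q=dy(1+hy)^2+h'y^3$ with a constant $d$ and a polynomial $h(x)$. Otherwise it has dimension two.
\end{theorem}

We first exhibit commuting fields in cases (A) and (B). In case (A) with $q\ne0$, take $E=\partial_x$. The system with $q=0$ belongs to (B).

The equations (B) are known to be integrable; see, for instance, \cite{CPSL}. In the coordinates $x$ and $z=y+cx^{m+1}$ we have
$$
D=L-cx^m\cR,\qquad L=z\partial_x-(bx+az)\partial_z,\qquad \cR=x\partial_x+z\partial_z .
$$
For a constant $P_0$ and a form $P(x,z)$ of degree $m$,
$$
[D,(P_0+P)\cR]=(LP+mcP_0x^m)\,\cR .
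$$
The vanishing of the right-hand side imposes $m+1$ homogeneous linear equations on $m+2$ unknowns, so there is a nonzero solution. The resulting field is transversal, since $V=(P_0+P)(z^2+axz+bx^2)$.

\heading{Systems Nonlinear in the Velocity}

A field $E$ with first component $r$ commutes with $D$ if and only if its second component is $Dr$ and
\begin{equation}\label{lin}
y^2r_{xx}+2yq\,r_{xy}+q^2r_{yy}+(q-yq_y)r_x+q_x(yr_y-r)=0 .
\end{equation}
In this case
\begin{equation}\label{V}
V=y\,Dr-qr,\qquad DV=q_yV .
\end{equation}
For $n\ge2$ we follow the method of \cite{VI}, but without normalizing $q_0$ and $q_1$.

\medskip
{\bf Proof of Theorems \ref{main} and \ref{dim} for $n\ge2$.}
Let $r_k(x)y^k$ be the highest term of $r$ in $y$, and suppose that $k\ge2$. For $n\ge3$, the term $q^2r_{yy}$ has higher degree in $y$ than the other terms of \eqref{lin}. For $n=2$, the coefficient of $y^{k+2}$ is
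$$
r_k''+(2k-1)q_2r_k'+(k-1)q_2'r_k+k(k-1)q_2^2r_k,
$$
and its last summand has higher degree in $x$ than the others. In both cases \eqref{lin} fails. Hence $r=p(x)+w(x)y$. Equation \eqref{lin} now splits into
\begin{equation}\label{four}
\begin{array}{ll}
q_0p'=q_0'p, & 3q_0w'=q_1'p,\\[2pt]
p''+2q_1w'=(q_2p)',\qquad & w''+q_2w'=2q_3p'+q_3'p,
\end{array}
\end{equation}
and
\begin{equation}\label{high}
(4-j)q_{j-1}w'=(j-1)q_jp'+q_j'p,\qquad j\ge4 .
\end{equation}

If $n\ge4$, then \eqref{high} with $j=n+1$ gives $w'=0$, and with $j=n$ it shows that $q_np^{n-1}$ is constant. If $n=2$, the last equation in \eqref{four} gives $w'=0$, and the third shows that $q_2p-p'$ is constant. In both cases $p$ and $w$ are constants, so $E=p\,\partial_x+wD$. For $p\ne0$ this field commutes with $D$ only in case (A).

Let $n\le3$ and $p\ne0$. Then \eqref{high} is trivial, and the equations \eqref{four} can be integrated one after another; the last is first multiplied by $p$. The four constants of integration are the coefficients of a polynomial $\Phi$ of degree at most three, and \eqref{four} is equivalent to
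\begin{equation}\label{coef}
q_0=\tfrac16\Phi'''p,\quad q_1=\tfrac12\Phi''(w),\quad
q_2=\frac{p'+\Phi'(w)}p,\quad q_3=\frac{pw'+\Phi(w)}{p^2}.
\end{equation}
By Taylor's formula this is \eqref{abel}. Moreover,
$$
V=y^2D(r/y)=-y^3\,\Phi(w+p/y)/p,
$$
so transversality means $\Phi\ne0$. This proves that (C) is sufficient, and that it is necessary when $n=3$ and $p\ne0$.

If $n=3$ and $p=0$, transversality requires $w'\ne0$. Then \eqref{four} gives $q_0=q_1=q_2=0$. The polynomial $q=q_3y^3$ has the form \eqref{abel} with $p=1$, $\Phi=1$ and $w'=q_3-1$.

It remains to count the solutions of \eqref{four} for $n=3$. If $q_0\ne0$, then $p=\lambda q_0$ and $w'=\lambda q_1'/3$ for a constant $\lambda$, so the dimension is at most two. If $q_0=0$, then \eqref{coef}, or the case $p=0$, shows that $q_1$ is a constant $d$.

For $d\ne0$, eliminating $w'$ leaves the equation
$$
p'''+Jp'+\tfrac12J'p=0,\qquad J=4dq_3-2q_2'-q_2^2 .
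$$
If $J\ne0$, its leading coefficient forces $p$ to be constant, and the dimension is at most two. If $J=0$, then $p$ is any polynomial of degree at most two, and the dimension is four. The condition $J=0$ is the form stated in Theorem~\ref{dim}, with $h=q_2/(2d)$.

For $d=0$ and $q_2\ne0$, the polynomial $p$ is constant and determines $w'$. For $d=0$ and $q_2=0$, we can take any $p$ of degree at most one, and $p$ determines $w''$. The dimensions are at most two and exactly four, respectively. \hfill$\square$

\heading{Abel Systems and Residues}

The following theorem makes the family (C) explicit. In it we work over $\mathbb C$.

\begin{theorem}\label{residues}
Fix nonzero polynomials $p$ and $\Phi$ with $\deg\Phi\le3$. There is a polynomial $w$ for which \eqref{abel} is a polynomial if and only if every finite pole of $dx/p(x)$ has the same order and residue as some finite pole of $-dv/\Phi(v)$. The admissible $w$ form finitely many classes modulo $p$.
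\end{theorem}

{\bf Proof.}
Let $x_0$ be a root of $p$ of multiplicity $\mu$, and put $t=x-x_0$ and $w_0=w(x_0)$. By \eqref{coef}, regularity of $q$ at $x_0$ means that
\begin{equation}\label{cong}
p'+\Phi'(w)=O(t^\mu),\qquad pw'+\Phi(w)=O(t^{2\mu}).
\end{equation}
These conditions depend only on $w$ modulo $t^\mu$. For $\mu=1$ they are equivalent to $\Phi(w_0)=0$ and $p'(x_0)=-\Phi'(w_0)$. This is the stated equality of orders and residues.

Let $\mu\ge2$. Denote by $\ell$ the multiplicity of the root $w_0$ of $\Phi$, and by $\nu$ the order of $w-w_0$. The first condition gives $\nu(\ell-1)=\mu-1$. Thus $pw'$ has order less than $2\mu$, and the leading terms cancel in both conditions. Taking their quotient, we get $p'/p\sim(\Phi(w))'/\Phi(w)$, that is, $\mu=\ell\nu$. Hence $\nu=1$ and $\ell=\mu$.

Conversely, let $\nu=1$ and $\ell=\mu$. Then the first condition in \eqref{cong} follows from the second by differentiation, and the second says that $1/p+w'/\Phi(w)$ is regular at $x_0$. The vanishing of the coefficients of $t^{-\mu},\dots,t^{-2}$ determines $w$ modulo $t^\mu$ in $\mu-1$ ways. The coefficient of $t^{-1}$ does not depend on $w$, and it vanishes exactly when the residues agree.

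Hermite interpolation at the roots of $p$ finishes the proof. \hfill$\square$

\medskip
{\bf Example.}
For $k\ge2$ take
$$
p=x-x^{k+1},\qquad w=x^k,\qquad \Phi=v(v-1)\bigl(1+(k-1)v\bigr).
$$
The conditions for $\mu=1$ hold at every root of $p$, and $q_0=(k-1)p$. So the commuting Abel systems can have arbitrarily many singular points, whereas $\deg q_0\le3$ for the systems of \cite{VI}. The general question of which orders and residues a form $dx/p$ can have is answered by Gendron and Tahar \cite{GT}.

\heading{Centralizers of the Li\'enard Systems}

Now let $q=-f(x)y-g(x)$. Every linear system belongs to (A), or to (B) with $c=0$. Theorems \ref{main} and \ref{dim} are therefore completed by the following statement.

\begin{theorem}\label{lienard}
If a nonlinear Li\'enard system commutes with a transversal polynomial field $E$, then it has the form {\rm(B)} with $c\ne0$, and its centralizer is spanned by $D$ and $E$.
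\end{theorem}

We allow $f=0$, so this includes the absence of transversal commuting fields for $n=0$ proved in \cite{NOT}. The difficulty is that \eqref{lin} no longer bounds the degree of $r$ in $y$, and the leading parts of $E$ and $D$ may be collinear. We remove such parts by means of a formal first integral at infinity.

We work over $\mathbb C$ until the end of the proof. Put
$$
m=\max\{\deg f,\ (\deg g-1)/2\}>0 .
$$
For the moment $m$ may be a half-integer. Give $x$ the weight $1$ and $y$ the weight $m+1$, and set $u=y/x^{m+1}$. Rational functions expand in the field $\cF=\mathbb C(u)((x^{-1/2}))$, where the term $x^jR(u)$ has weight $j$. Vector fields and $1$-forms over $\cF$ are graded in the same way, by the Euler field $\cE=x\partial_x+(m+1)y\partial_y$. A subscript $0$ on a field, a form or an element of $\cF$ denotes its part of highest weight.

Let $f_*$ and $g_*$ be the coefficients of $x^m$ in $f$ and of $x^{2m+1}$ in $g$. In the coordinates $(x,u)$ we have $\cE=x\partial_x$ and
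\begin{gather*}
D_0=x^m\bigl(u\,\cE-\Pi(u)\partial_u\bigr),\\
\Pi=(m+1)u^2+f_*u+g_*=(m+1)(u-b_1)(u-b_2),
\end{gather*}
where $(b_1,b_2)\ne(0,0)$. The fields $D_0$ and $\cE$ are independent, and $[\cE,D_0]=mD_0$.

Our first step is to factor $V$ into Puiseux series at infinity, as in Demina's study of invariant curves \cite{Dem}.

\begin{lemma}\label{branches}
Up to a constant factor, $V=\prod_{i=1}^N(y-y_i(x))$, where the $y_i$ are Puiseux series at $x=\infty$ satisfying
\begin{equation}\label{br}
y_iy_i'+fy_i+g=0,\qquad (N-1)f+\sum_i y_i'=0 .
\end{equation}
Each $y_i$ equals $b_jx^{m+1}+o(x^{m+1})$ with $j=1$ or $j=2$. If $N_j$ of them correspond to $b_j$, where $N_1+N_2=N$, then
\begin{equation}\label{balance}
(N_2-1)b_1+(N_1-1)b_2=0 .
\end{equation}
\end{lemma}

{\bf Proof.}
By \eqref{V}, $DV=-fV$. The coefficient of $y^{N+1}$ shows that the leading coefficient of $V$ in $y$ is constant. Since $DV/V$ has no pole at $y=y_i$, the first equation in \eqref{br} holds. It gives $D(y-y_i)=-(f+y_i')(y-y_i)$, and summing these cofactors gives the second equation.

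The series $y_i$ cannot grow faster than $x^{m+1}$, since otherwise $y_iy_i'$ would dominate the first equation. The coefficient of $x^{2m+1}$ in that equation then shows that $y_i/x^{m+1}$ tends to a root of $\Pi$. Finally, \eqref{balance} is the coefficient of $x^m$ in the second equation, because $f_*=-(m+1)(b_1+b_2)$. \hfill$\square$

\begin{lemma}\label{extend}
Every first integral $h=x^jR(u)\in\cF$ of $D_0$, $h\ne0$, is the leading term of a first integral of $D$ in $\cF$.
\end{lemma}

{\bf Proof.}
We construct a form $\theta=\theta_0+dK$ with $\theta(D)=0$, where $\theta_0$ has weight zero, $\theta_0(\cE)=1$, and $K\in\cF$ has negative weight. This suffices. Indeed, $dh/h$ and $j\theta_0$ agree on $D_0$ and on $\cE$, so they are equal, and $he^{jK}$ is the required integral.

Suppose that $D$ has a first integral $H\in\cF$ of weight $\kappa\ne0$. Then we take $\theta=dH/(\kappa H)$ and $K=\kappa^{-1}\log(H/H_0)$.

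By \eqref{V}, the form $\omega=(y\,dy-q\,dx)/V$ is closed. It annihilates $D$, and by Lemma~\ref{branches} its weight is $(2-N)(m+1)$. Its homogeneous components are closed. A closed form $\eta$ of weight $k\ne0$ is the differential of $\eta(\cE)/k$, while for $k=0$ the function $\eta(\cE)$ is constant. So for $N\ge3$ we have $\omega=dH$ with $H$ of negative weight. For $N=2$ we take $\theta=\omega/\omega_0(\cE)$. The denominator is not zero, because $\omega_0\ne0$ and $\omega_0(D_0)=0$.

For $N\le1$ we use the identity $V(x,0)=g(x)r(x,0)$. If $N=0$, then $f=0$ by \eqref{br}, and $g$ is constant, so the system is linear. If $N=1$, then $y_1$ is constant and $g=-y_1f$, so $f$ is not constant. Since $g$ divides the constant $V(x,0)$, we must have $y_1=0$. Thus $g=0$, and we take $H=y+\int f\,dx$. \hfill$\square$

\begin{lemma}\label{time}
There is a rational function $T(u)$ such that $D_0(x^{-m}T)=1$. After renumbering $b_1,b_2$ if necessary, $T$ has a pole of some order $k\ge1$ at $b_1\ne0$, and
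\begin{equation}\label{ratio}
\frac{b_2}{b_1}=1-\frac{m}{k(m+1)} .
\end{equation}
\end{lemma}

{\bf Proof.}
The leading part $E_0$ commutes with $D_0$. If $E_0=hD_0$, then $D_0h=0$. Extend $h$ to a first integral $B$ by Lemma~\ref{extend} and replace $E$ by $E-BD$. The new field, with coefficients in $\cF$, commutes with $D$, has the same determinant $V$, and has smaller weight. Weights lie in $\frac12\mathbb Z$, and the weight of $V$ is at most that of $E$ plus $2m+2$. So after finitely many steps
\begin{equation}\label{E0}
E_0=\alpha\cE+\beta D_0,\qquad \alpha\ne0 .
\end{equation}
Now $[D_0,E_0]=(D_0\alpha)\cE+(D_0\beta-m\alpha)D_0=0$. Hence $\beta/(m\alpha)=x^{-m}T(u)$ has derivative $1$ along $D_0$. Explicitly,
\begin{equation}\label{Teq}
muT+\Pi T'=-1 .
\end{equation}

If $T$ were a polynomial of degree $d$, the left-hand side would have degree $d+1$, because $m+(m+1)d\ne0$. So $T$ has a pole, which must be a root of $\Pi$, say $b_1$. If its order is $k$, the most singular terms in \eqref{Teq} give $mb_1=k(m+1)(b_1-b_2)$. Since $(b_1,b_2)\ne(0,0)$, this yields $b_1\ne0$ and \eqref{ratio}. \hfill$\square$

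\begin{lemma}\label{leading}
The number $m$ is an integer, $N=N_1=m+2$, and $f_*=(m+2)c$, where $c=-b_1\ne0$. After a constant multiple of $D$ is subtracted from $E$, the leading part of $r$ is a nonzero multiple of $x(y+cx^{m+1})^m$. The centralizer is two-dimensional.
\end{lemma}

{\bf Proof.}
By \eqref{ratio}, $0<b_2/b_1<1$. So $f_*g_*\ne0$, the number $m$ is an integer, and the two components of $D_0$ in the coordinates $(x,y)$ are coprime.

If $x^jR(u)$ is a polynomial first integral of $D_0$, then $R'/R=ju/\Pi$. For $j\ne0$ the residues of this function at $b_1$ and $b_2$ have the negative ratio $-b_1/b_2$, which is impossible for a polynomial $R$. Thus $D_0$, and hence $D$, has no nonconstant polynomial first integral.

Return to the original polynomial field $E$. If $E_0$ is collinear with $D_0$, then it is a constant multiple of $D_0$. After subtracting that multiple of $D$, we therefore have \eqref{E0} with $E_0$ polynomial, and we take $T$ from this $E_0$. Put $u_j=y-b_jx^{m+1}$. From $V_0=\alpha\,D_0\wedge\cE=(m+1)\alpha u_1u_2$ we get
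$$
\alpha={\rm const}\cdot u_1^{N_1-1}u_2^{N_2-1},\qquad r_0=\alpha x\,(1+muT).
$$

By \eqref{balance}, either $N_1=N_2=1$, or $N_2=0$ and $b_2/b_1=1/(N-1)\le1/2$. In the first case $\alpha$ is constant and $r_0$ has a pole at $u=b_1$, which is impossible. In the second case \eqref{ratio} forces $k=1$. So $b_1=(m+1)b_2$, $N=m+2$, and $f_*=(m+2)c$.

Now $T=1/(u-b_1)$ solves \eqref{Teq}. It is the only rational solution, since nonzero solutions of the homogeneous equation behave like $u^{-m/(m+1)}$ at infinity. Thus $1+muT=(m+1)u_2/u_1$ and $r_0={\rm const}\cdot xu_1^m$.

For every transversal field in the centralizer, $V$ therefore contains $y^{m+2}$ with a nonzero constant coefficient. Given two such fields, a nontrivial linear combination of them is collinear with $D$. It is then the product of $D$ and a polynomial first integral, hence a constant multiple of $D$. \hfill$\square$

\medskip
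We now determine the lower terms. Define the polynomials
$$
\phi=-\frac1{m+2}\sum_i y_i=cx^{m+1}+\dots,\qquad
\psi=\frac{\phi'}{m+1},\qquad \gamma=\phi\psi-g .
$$
By \eqref{br}, $f=(m+2)\psi$. In the coordinates $x$ and $z=y+\phi$ the system becomes
\begin{equation}\label{xz}
\dot x=z-\phi(x),\qquad \dot z=\gamma(x)-\psi(x)z .
\end{equation}

\begin{lemma}\label{gamma}
The degree of $\gamma$ is at most one.
\end{lemma}

{\bf Proof.}
The series $z_i=y_i+\phi$ have sum zero and satisfy
$$
z_iz_i'+(\psi z_i-\phi z_i')=\gamma .
$$
Summing over $i$ gives $(m+2)\gamma=\sum z_iz_i'$. If all $z_i$ vanish, then $\gamma=0$. Otherwise let $d<m+1$ be the largest of their degrees, attained by $z_i=Cx^d+\dots$ with $C\ne0$. Both $\gamma$ and $z_iz_i'$ have degree at most $2d-1<m+d$. The coefficient of $x^{m+d}$ in the parenthesis is $cC(1-d)$. So $d=1$, and $\deg\gamma\le1$. \hfill$\square$

\medskip
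{\bf Proof of Theorem \ref{lienard}.}
If $m=1$, move a root of the cubic $g$ to the origin. Then $f=3\psi$ and $g=\phi\psi-\gamma$ have the form (B).

Let $m\ge2$. Write $\phi=\sum\phi_ix^i$ and translate $x$ so that $\phi_m=0$. Denote by $D^{(i)}$ and $E^{(i)}$ the components of ordinary degree $i$ in $(x,z)$, and let $\cR=x\partial_x+z\partial_z$. By \eqref{xz} and Lemma~\ref{gamma}, the top component of $D$ is $D^{(m+1)}=-cx^m\cR$.

For a form $h$ and a homogeneous field $X$ of degree $i$,
\begin{equation}\label{bracket}
[h\cR,X]=(i-1)hX-(Xh)\cR .
\end{equation}
Consequently, a nonzero homogeneous field of degree $i\ne1$ commutes with $x^m\cR$ only if it is a multiple of $\cR$ and $i=m+1$. By Lemma~\ref{leading}, $r$ contains the monomial $xz^m$. Hence the top component of $E$ is $E^{(m+1)}=P\cR$, where the form $P$ is not divisible by $x$.

We show that $D^{(i)}=E^{(i)}=0$ for $i=m,m-1,\dots,2,0$, in this order. Assume this for the preceding values of $i$. Then the component of degree $m+i$ of $[D,E]=0$ reads
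$$
[-cx^m\cR,E^{(i)}]+[D^{(i)},P\cR]=0 .
$$
Taking the determinant with $\cR$ and using \eqref{bracket}, we obtain
$$
cx^m\,\cR\wedge E^{(i)}+P\;\cR\wedge D^{(i)}=0 .
$$
So $x^m$ divides $\cR\wedge D^{(i)}$. This determinant equals $\bigl(1-\frac i{m+1}\bigr)\phi_ix^iz$ for $2\le i\le m$, and it equals $\gamma(0)x+\phi_0z$ for $i=0$. Since $\phi_m=0$ and $m\ge2$, it follows that $D^{(i)}=0$. Then $E^{(i)}$ commutes with $x^m\cR$, so it vanishes too.

Thus $\phi=cx^{m+1}+\phi_1x$ and $\gamma(0)=0$. The formulas $f=(m+2)\psi$ and $g=\phi\psi-\gamma$ now give (B) with $a=(m+2)\phi_1/(m+1)$.

For a real system, $c$ is real and the translation can be taken real. For $m\ge2$ it is determined by $f$, and for $m=1$ the cubic $g$ has a real root. Then $a$ and $b$ are real as well. \hfill$\square$

\medskip
Let us specialize to the setting of \cite{VI}. At a real singular point $x_0\ne0$ of a real system (B), the eigenvalues are the real numbers $-mcx_0^m$ and $-a-2cx_0^m$. So the Li\'enard equations with linear part $\ddot x+x$ at the origin and with a transversal commuting polynomial field are exactly
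$$
\ddot x+(m+2)cx^m\dot x+x+c^2x^{2m+1}=0 .
$$
In polar coordinates on the plane $(x,z)$, they become $\dot\vartheta=-1$ and $\frac d{dt}\varrho^{-m}=mc\cos^m\vartheta$. For $c\ne0$, the origin is therefore an isochronous center when $m$ is odd and a focus when $m$ is even. For centers, this confirms the expectation expressed in \cite{VI} that the commuting systems form a small part of Sabatini's class.

\heading{Isochronous Systems of Degree Four in the Velocity}

From now on all coefficients are real. The next theorem answers Problem 3 of \cite{VI} in the affirmative. As with the examples of \cite{VI}, we find an angle that differs from the time by a function of $x$.

\begin{theorem}\label{quartic}
Let $h(x)$ be a nonzero even polynomial with $h(0)=0$, and let
$$
q=-x(1+2hy)^4+h'y^3(3+2hy)+\frac hx\,y^3(1+hy).
$$
Then $n=4$, and the origin is an isochronous center of \eqref{newton}.
\end{theorem}

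{\bf Proof.}
The coefficient $q_4=-16xh^4+2hh'+h^2/x$ is not zero, as its first term has the highest degree. The linear part of $q$ is $-x$, and $q$ is odd in $x$, so the origin is a center. Put
$$
W=1+2hy,\qquad X=xW^2,\qquad Y=y(1+hy).
$$
Then $W^2=1+4hY$, and
$$
\dot X=yW^2+4xW(h'y^2+hq),\qquad \dot Y=qW+h'y^3 .
$$
Therefore
\begin{align*}
Y\dot X-X\dot Y&=W\bigl(-xq+yYW+xh'y^3(3+2hy)\bigr)\\
&=W\bigl(X^2+yYW-hy^2Y\bigr)=W(X^2+Y^2).
\end{align*}
So the angle $\vartheta=\arg(Y+iX)$ satisfies $\dot\vartheta=1+2h(x)\dot x$. The map $(x,y)\mapsto(X,Y)$ is tangent to the identity at the origin, so $\vartheta$ increases by $2\pi$ along each small cycle. Since $\oint h\,dx=0$, the period is $2\pi$. \hfill$\square$

\medskip
For $h=x^2$ we obtain the equation
$$
\ddot x+x(1+2x^2\dot x)^4=7x\dot x^3+5x^3\dot x^4 .
$$
By Theorem~\ref{main}, none of these systems commutes with a transversal polynomial field.

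\heading{Nonisochronicity of the Cherkas Systems}

For $n=2$ we write the system as the Cherkas equation
\begin{equation}\label{cherkas}
\ddot x+\alpha(x)\dot x^2+f(x)\dot x+g(x)=0,\qquad f(0)=g(0)=0,\quad g'(0)=1 .
\end{equation}
Every nondegenerate center takes this form after a translation and a scaling of time. Christopher, Zhang and Zhang \cite{CZZ} proved that a {\it global} center of such an equation is not isochronous. The following theorem removes the global assumption and answers Problem 4 of \cite{VI} in the negative.

\begin{theorem}\label{quadratic}
If $\alpha,f,g$ are real polynomials and $\alpha\ne0$, then the origin is not an isochronous center of \eqref{cherkas}.
\end{theorem}

Put
$$
A=\int_0^x\alpha,\qquad \xi=\int_0^xe^A,\qquad F=\int_0^xfe^A,\qquad G=\int_0^xge^{2A}.
$$
In the variable $\xi$, equation \eqref{cherkas} becomes the analytic Li\'enard system $\dot\xi=v-F$, $\dot v=-dG/d\xi$. Let $\sigma=\sigma(x)=-x+\dots$ be the analytic involution with $G(\sigma)=G(x)$, and let
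$$
s=\frac{\xi(x)-\xi(\sigma)}2,\qquad I=\int_0^xs\,dF .
$$
We use the criterion of Christopher and Devlin \cite{CD}: {\it the origin is an isochronous center if and only if}
\begin{equation}\label{crit}
F(\sigma)=F(x),\qquad G'=s'\Bigl(s+\frac{I^2}{s^3}\Bigr).
\end{equation}
The first condition is Cherkas's condition for a center \cite{Ch}. When it holds, the cycles are invariant under $x\mapsto\sigma$, so the period $\oint d\xi/(v-F)$ equals $\oint ds/(v-F)$. The functions $F$ and $G$ are even in $s$, and the second condition is Sabatini's criterion \cite{Sab99} for odd coefficients.

Assume that \eqref{crit} holds. The two lemmas below follow the division of the Cherkas centers into algebraically reducible and Darboux integrable ones \cite{Ch,CS}. Liouville's method for elementary integrals, which enters the first lemma, is also used in \cite{CZZ}.

\begin{lemma}\label{algebraic}
The identity $A(\sigma)=A(x)$ is impossible.
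\end{lemma}

{\bf Proof.}
Suppose that it holds. Then $\deg A\ge2$, and $\sigma$ is integral over $\mathbb C[x]$. Put $M=\mathbb C(x,\sigma)$, $Z=e^A$ and $L=M(Z)$. Both $s'=Z(1-\sigma')/2$ and $\kappa=G'/s'\ne0$ lie in $L$. By \eqref{crit},
$$
I^2=s^3(\kappa-s).
$$
If $f=0$, then $s=\kappa\in L$. If $f\ne0$, we differentiate this identity and use $I'=sfZ$ to find that $I\in L[s]$. The polynomial $S^3(\kappa-S)$ is not a square in $L[S]$, so $s$ is algebraic over $L$. As $s'\in L$, taking the trace shows that $s\in L$ in this case too.

The element $Z$ is transcendental over $M$, and the derivation $Z\partial_Z$ of $L$ commutes with $d/dx$ and fixes $s'$. Hence $Z\partial_Zs-s$ is constant. Thus $s=pZ+{\rm const}$ with $p\in M$, and
$$
p'+\alpha p=(1-\sigma')/2 .
$$
Consider $p$ on the compact Riemann surface of $M$. Over finite values of $x$, the form $d(pZ)=Z\,d(x-\sigma)/2$ is holomorphic, so $p$ has no poles there. Over $x=\infty$, the function $\sigma'$ is bounded and $\deg\alpha\ge1$, so $p$ vanishes there. Hence $p=0$ and $\sigma'=1$, a contradiction. \hfill$\square$

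\begin{lemma}\label{darboux}
We have $f\ne0$, the quotient $\psi=g/f$ is a polynomial, and $\psi'+\alpha\psi=cf$ with a constant $c\ne0$.
\end{lemma}

{\bf Proof.}
By Lemma~\ref{algebraic}, the functions $\sigma$ and $e^{A(x)-A(\sigma)}$ cannot both be algebraic. Indeed, the exponential of a nonconstant algebraic function is transcendental.

Suppose that $f=0$. Then $s^2=2G$. With $\eta=d\xi/dG=e^{-A}/g$, we get $2/s=\eta(x)-\eta(\sigma)$. Put $k=g'+\alpha g$ and $k_2=3k^2-gk'$. Then
$$
\frac{d\eta}{dG}=-k\eta^3,\qquad \frac{d(k\eta^3)}{dG}=-k_2\eta^5,\qquad \deg k_2=2\deg k>0 .
$$
Differentiate the expression for $2/s$ twice with respect to $G$, and put $\rho=\eta(\sigma)/\eta(x)$. This gives
$$
k(x)=k(\sigma)\rho^3+\tfrac14(1-\rho)^3,\qquad
k_2(x)=k_2(\sigma)\rho^5+\tfrac3{16}(1-\rho)^5 .
$$
Since $k(\sigma)\not\equiv1/4$, the function $\rho$ is algebraic over $\mathbb C(x,\sigma)$. If $x$ and $\sigma$ were algebraically independent, we could take degrees in $x$ over the field $\mathbb C(\sigma)$. The first equation would give $\deg\rho=\frac13\deg k$, and the second would give $2\deg k\le\frac53\deg k$, which is false. So $\sigma$ is algebraic, and hence so are $\rho$ and $e^{A(x)-A(\sigma)}$. This is a contradiction.

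Thus $f\ne0$. The functions $dG/dF=\psi e^A$ and $d^2G/dF^2=(\psi'+\alpha\psi)/f$ are invariant under $\sigma$. The second is rational. If it were nonconstant, then $\sigma$ would be algebraic, and so would $e^{A(x)-A(\sigma)}=\psi(\sigma)/\psi(x)$. So it is a constant $c$. The equation $\psi'+\alpha\psi=cf$ excludes poles of $\psi$, and $c\ne0$ because $\alpha\ne0$. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{quadratic}.}
We have $\psi(0)f'(0)=1$. Reversing time if necessary, we assume that $\psi(0)>0$.

Let $(x_-,x_+)$ be the largest interval on which $0$ is the only zero of $g$, and let $G_*$ be the smaller of the limits of $G$ at its ends. The function $\sigma$ and the identities \eqref{crit} extend analytically to those $x\in(0,x_+)$ for which $G(x)<G_*$. There $\sigma'<0$, so $s$ is positive and increasing. From $G'\ge ss'$ and $2s'=e^{A(x)}+e^{A(\sigma)}|\sigma'|$ we get
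$$
|g|\,e^{A}\ge s/2\quad\mbox{at both points }x\mbox{ and }\sigma .
$$
If $G_*$ were finite, one of these points would tend to a zero of $g$, or to infinity in a direction where $A\to-\infty$. In either case $ge^A\to0$, which is impossible.

So $G_*=\infty$. This means that $g=\psi f$ has no real zero other than $0$, and that $A\to+\infty$ as $x\to\pm\infty$. In particular, $\deg f$ is odd and $\deg A$ is even, so
$$
\beta=\deg f/\deg A
$$
is positive and is not an integer. Also $c>0$, because $\psi e^A=\psi(0)+cF\to+\infty$ and $F>0$ for $x>0$.

Take $\tau=\log(\psi e^A)$ as the independent variable, let primes now denote derivatives in $\tau$, and put
$$
\mu=\frac1{2c}\Bigl(\frac1{f(x)}-\frac1{f(\sigma)}\Bigr).
$$
Then the definitions of $s$ and $I$, together with \eqref{crit}, read
\begin{equation}\label{tau}
s'=e^\tau\mu,\qquad I'=\frac{e^\tau s}c,\qquad e^\tau=c\mu\Bigl(s+\frac{I^2}{s^3}\Bigr).
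\end{equation}
As $\tau\to\infty$, we have $\tau\sim A(x)\sim A(\sigma)$. Both $1/f(x)$ and $-1/f(\sigma)$ are positive and of order $\tau^{-\beta}$, so $\mu\sim C\tau^{-\beta}$ with $C>0$. This asymptotic formula can be differentiated any number of times. Indeed, $x'=\psi(x)/(cf(x))$, the same equation holds for $\sigma$, and so all derivatives of the two summands are rational in $x$ and in $\sigma$, respectively.

Integration by parts now gives $s=e^\tau\ell$ and $I=e^{2\tau}\nu/(2c)$, where
$$
\ell=\mu-\mu'+\mu''+O(\mu\tau^{-3}),\qquad
\nu=\mu-\tfrac32\mu'+\tfrac74\mu''+O(\mu\tau^{-3}).
$$
The last equation in \eqref{tau} becomes $4c=4c^2\mu\ell+\mu\nu^2/\ell^3$. Here
$$
\frac{\mu\nu^2}{\ell^3}=1+\frac{\mu''}{2\mu}-\frac34\Bigl(\frac{\mu'}\mu\Bigr)^2+O(\tau^{-3}).
$$
Consequently,
$$
4c-1=\bigl(4c^2C^2+o(1)\bigr)\tau^{-2\beta}+\Bigl(\frac{\beta(2-\beta)}4+o(1)\Bigr)\tau^{-2}.
$$
Letting $\tau\to\infty$, we get $c=1/4$, so the two terms on the right must cancel. Since $\beta\ne1,2$, they have nonzero coefficients and different orders. This contradiction proves the theorem. \hfill$\square$

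\medskip
The coefficients must be real for this theorem to hold. For the equation $\ddot x+x+(\dot x+ix)^2=0$, the function $Z=\dot x+ix$ satisfies $\dot Z=iZ-Z^2$. A small $Z$ is therefore a power series in $e^{it}$, and all small solutions are $2\pi$-periodic.

To sum up, the commutation problem for polynomial Newton systems is solved for every $n$. Nondegenerate isochronous centers exist for $n=0,1,3$ by \cite{VI} and for $n=4$ by Theorem~\ref{quartic}, and they do not exist for $n=2$. We have not been able to decide the remaining degrees.

\medskip
{\bf Problem.} {\sl For which $n\ge5$ does some real polynomial system \eqref{newton} have an isochronous center?}

\end{document}
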